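# Minor-free graphs are touching graphs of cubes: an elementary proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dvořák, Gonçalves, Lahiri, Tan and Ueckerdt proved that every proper minor-closed class has finite comparable box dimension. They used the Graph Minor Structure Theorem and asked for a proof that avoids it. We give a short proof from first principles. It also shows that the boxes can be cubes. With two known estimates substituted, the dimension is polynomial in the size of the excluded minor.

## 1. Introduction

Graphs are finite and simple. Boxes and cubes are closed, axis-parallel and full-dimensional. A *touching representation* of a graph assigns to its vertices boxes with pairwise disjoint interiors, so that two boxes meet exactly when their vertices are adjacent. Two boxes are *comparable* if one contains a translate of the other. The *comparable box dimension* of a graph is the least dimension in which it has a touching representation by pairwise comparable boxes.

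**Previous results.** Felsner and Francis [6] represented planar graphs by touching cubes in $\mathbb R^3$. Dvořák, Gonçalves, Lahiri, Tan and Ueckerdt [5] proved that comparable box dimension is bounded on every proper minor-closed class. To my knowledge, theirs is the only previous proof.

That proof rests on the Robertson–Seymour structure theorem [17] and the product structure theorem [4]. It then builds representations for $k$-trees, strong products, apex vertices, clique-sums and subgraphs. For $K_t$-minor-free graphs it gives dimension $1250^{2k+2}$, where $k=k(t)$ comes from the structure theorem. The structure theorem now has polynomial bounds [8], but even a polynomial $k(t)$ leaves this dimension exponential. In [5, Section 4] the authors ask for a proof without the structure theorem.

**What is new.** We give such a proof, of a stronger statement.

**Theorem 1.** *For every $t$ there is $d_t$ such that every $K_t$-minor-free graph has a touching representation by cubes in $\mathbb R^{d_t}$.*

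Any two cubes are comparable, and every proper minor-closed class omits some $K_t$. So Theorem 1 contains the theorem of [5].

The proof, in Sections 2–5, uses no surfaces, vortices, tree-decompositions, products or clique-sums. Its tools are breadth-first search, greedy choices, linearity of expectation and Cauchy–Schwarz. The known ingredients are proved here too, so no step rests on a citation. Section 6 is optional: it quotes two known results to obtain $d_t=O(t^{28})$.

**Outline.** We give each vertex a radius so that few large vertices lie near any one vertex (Section 2). Subdividing the edges accordingly turns the vertices into touching balls in a metric space. Each coordinate of the representation is a slowly varying function on this space, built by raising plateaus from large scales to small ones (Section 4). One group of coordinates separates distant balls, and a second handles nearby balls (Section 5).

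**Credit for ideas.**

- Lemma 1 is the double-subdivision argument of Korhonen and Lokshtanov [11]; see also [3].
- Obtaining vertex weights from a crossing inequality for flows goes back to Biswal, Lee and Rao [2]. Lemma 2 is a variant of the inequality of Kelner, Lee, Price and Teng [9], and Lee [14] used such weights to control volume growth.
- The termination argument in Lemma 3 follows the classical perceptron convergence proof.
- Lemma 4 is the decomposition of Klein, Plotkin and Rao [10], with offsets enumerated as in [13].
- The plateau formula is McShane's Lipschitz extension [16], and Lemma 6 is inspired by Assouad's embedding [1]. Spending one coordinate per colour class also appears in [5].

The new steps are Lemmas 3, 6 and 7. In Lemma 3 the sets being spread out are defined by the radii themselves, and Lemma 6 needs no doubling assumption.

**Conventions.** Fix $t\ge4$ and a $K_t$-minor-free graph $G=(V,E)$ with $n$ vertices. We may assume $G$ is connected: otherwise add a vertex with one neighbour in each component, and discard its cube at the end.

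## 2. Choosing radii

Let $D$ be a positive integer such that every $K_{t^2}$-minor-free graph $H$ has $|E(H)|\le D|V(H)|$. Put $k=2D+2$.

Mader's argument [15] shows that $D=2^{t^2}$ works, because a nonempty graph with $|E(H)|\ge2^s|V(H)|$ has a $K_s$ minor. Indeed, take a minor-minimal such graph. Contracting any edge destroys more than $2^s$ edges, so every edge lies in at least $2^s$ triangles. The neighbourhood of a non-isolated vertex therefore has minimum degree at least $2^s$, and by induction it has a $K_{s-1}$ minor.

**Lemma 1.** *Let $H$ be a graph and let $\varphi:V(H)\to V$. Suppose each edge $xy$ of $H$ is assigned a $\varphi(x)$–$\varphi(y)$ path in $G$, so that edges with no common end receive disjoint paths. Then $|E(H)|\le D|V(H)|$.*

*Proof.* Otherwise $H$ has a $K_{t^2}$ minor, with branch sets $Z_{ab}$ for $1\le a,b\le t$. Consider the connected subgraphs $H_a=H[\bigcup_bZ_{ab}]$ and, for $a<b$, $H_{ab}=H[Z_{ab}\cup Z_{ba}]$. The only pairs among them that meet are $H_{ab}$ with $H_a$ and $H_{ab}$ with $H_b$.

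Replace each of these subgraphs by the union of the paths assigned to its edges. This gives connected subgraphs $G_a$ and $G_{ab}$ of $G$ with the same intersection pattern. The subgraphs $G_a$, joined by a $G_a$–$G_b$ path inside each $G_{ab}$, form a $K_t$ minor, a contradiction. ∎

An *$N$-spider* consists of $N$ paths of $G$, its *legs*, from a common *centre* to $N$ distinct *feet*. Legs may overlap, and one leg may be a single vertex. The *body* of a leg is its vertex set without its foot. The *load* of a list of spiders is the vector $w\in\mathbb Z^V$ in which $w(v)$ counts the legs whose body contains $v$. In this section $\|\cdot\|$ is the Euclidean norm.

**Lemma 2.** *Let $w$ be the load of a list of $M\ge1$ $N$-spiders whose feet all lie in $T\subseteq V$. If $N\ge k$, then*
$$MN\le\|w\|\sqrt{2k^3|T|/N}.$$

*Proof.* Let $p=k/N$ and $q=\lceil p|T|\rceil$. Since $|T|\ge N$, we have $q\le2p|T|$. Sample $q$ spiders from the list, uniformly and independently. Independently, form $T'$ by keeping each vertex of $T$ with probability $p$.

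Let $H$ be the bipartite graph between $\{1,\dots,q\}$ and $T'$ with an edge $au$ whenever the $a$-th sampled spider has a leg with foot $u$. We identify the edge with that leg. In expectation, $H$ has $qk$ edges and at most $2q$ vertices. Put $y=p\sqrt q\,\|w\|/M$.

- The expected number of edges whose body meets $T'$ is at most
$$qp^2\sum_{v\in T}\frac{w(v)}M\le qp^2\sqrt{|T|}\,\frac{\|w\|}M\le qy,$$
since $p^2|T|\le q$.
- The expected number of pairs of edges with no common end and with intersecting bodies is at most
$$q^2p^2\sum_{v\in V}\Big(\frac{w(v)}M\Big)^2=qy^2.$$

Delete every edge of the first kind and one edge from each pair of the second kind. Lemma 1 applies to what remains, with each index mapped to the centre of its spider. Taking expectations gives $qk-qy-qy^2\le2qD$. So $y+y^2\ge2$, and hence $y\ge1$. Therefore $M\le p\sqrt q\,\|w\|\le\|w\|\sqrt{2p^3|T|}$, which is the claim. ∎

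Put $N_j=200k^3\cdot8^j$. For $\ell:V\to\mathbb R$, the *weight* of a vertex set is the sum of $\ell$ over it.

**Lemma 3 (radii).** *There is $\ell:V\to\{1,2,\dots\}$ with the following property. For all $z\in V$ and $R\ge r\ge1$, at most $64N_0(R/r)^3$ vertices $u$ with $\ell(u)\ge r$ can be reached from $z$ by a path whose weight, not counting $u$, is at most $R$.*

*Proof.* For integers $i,j\ge0$, a *bad spider of type $(i,j)$* is an $N_j$-spider whose feet all have $\ell\ge2^i$ and whose bodies each have weight at most $2^{i+j}$. Start with $\ell\equiv n$. While there is a bad spider, add its load to $\ell$. We show that this process stops.

Let $w$ be the load of one bad spider of type $(i,j)$. Then $w\ne0$, and $w(v)\le N_j\le n\le\ell(v)$ for all $v$. So adding $w$ increases $\|\ell\|^2$ by the positive integer
$$2\langle\ell,w\rangle+\|w\|^2\le3\langle\ell,w\rangle\le3N_j2^{i+j}.$$

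Consider any moment of the process. Suppose $M_{ij}$ spiders of type $(i,j)$ have been used, with total load $w_{ij}$. Since $\ell$ never decreases, their feet all lie in the current set $T_i=\{v:\ell(v)\ge2^i\}$. Loads are nonnegative and their sum is at most $\ell$, so $\sum_{i,j}\|w_{ij}\|^2\le\|\ell\|^2$. Summing a geometric series for each vertex gives $\sum_i4^i|T_i|\le\frac43\|\ell\|^2$. By Lemma 2 and Cauchy–Schwarz,
$$
\|\ell\|^2-n^3\le3\sum_{i,j}2^{i+j}M_{ij}N_j
\le\frac3{10}\sum_{i,j}\|w_{ij}\|\sqrt{2^{-j}4^i|T_i|}
\le\frac3{10}\sqrt{\frac83}\,\|\ell\|^2\le\frac12\|\ell\|^2.
$$
Thus $\|\ell\|^2\le2n^3$ throughout, and the process stops.

Given $R\ge r\ge1$, take $i$ largest with $2^i\le r$, and $j\ge0$ smallest with $2^{i+j}\ge R$. Then $2^j<4R/r$. No bad spider of type $(i,j)$ remains, so the number of vertices in question is less than $N_j\le64N_0(R/r)^3$. ∎

### The metric space

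Replace each edge $uv$ of $G$ by a path of length $\ell(u)+\ell(v)$. The resulting graph $X$ is still $K_t$-minor-free. We call its vertices *points*, and write $d$ for its distance. Balls and diameters always refer to $d$.

For $v\in V$, let $B_v$ be the closed ball of radius $\ell(v)$ around $v$. A $z$–$u$ path of $G$ with $z\ne u$ becomes a path whose length is $\ell(z)+\ell(u)$ plus twice the weight of its interior. Hence, for distinct $u,v\in V$,
$$B_u\cap B_v\ne\emptyset\iff uv\in E.\tag{1}$$
For the same reason, any $z,u\in V$ are joined by a path of $G$ whose weight, not counting $u$, is at most $d(z,B_u)$.

Put
$$Q=180t^2,\qquad m=3^t,\qquad C=64N_0Q^{21}.$$
The *level* $\operatorname{lev}(v)$ of $v\in V$ is the integer $i\ge2$ with $Q^{2i-4}\le\ell(v)<Q^{2i-2}$. The cube of $v$ will have side
$$s(v)=3Q^{\operatorname{lev}(v)-1}.$$
Apply Lemma 3 with $r=Q^{2j-4}$ and $R=Q^{2i+3}$. For all $z\in V$ and $2\le j\le i$ we get
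$$\big|\{u\in V:\operatorname{lev}(u)\ge j,\ d(z,B_u)\le Q^{2i+3}\}\big|\le CQ^{6(i-j)}.\tag{2}$$

## 3. Separated families

For an integer $i\ge0$, an *$i$-family* is a possibly empty family of nonempty sets of points, each of diameter at most $Q^{2i+1}$, at pairwise distance at least $5Q^{2i}$. It *covers* the points in its union.

**Lemma 4 (Klein–Plotkin–Rao).** *For every $i\ge0$ there are $m$ $i$-families such that, for any two points, one of the families covers both.*

*Proof.* Let $r=5Q^{2i}$ and $\Delta=6r$. Fix a root in every connected induced subgraph $Y$ of $X$. To *chop* $Y$ with offset $\sigma\in\{0,2r,4r\}$, group its points $x$ by the value of $\lfloor(d_Y(\text{root},x)+\sigma)/\Delta\rfloor$, where $d_Y$ is distance in $Y$. The components of the groups are the *pieces*.

For each of the $3^t$ sequences of $t$ offsets, chop $X$ with the first offset, chop all resulting pieces with the second, and so on. From each final piece keep the points whose $r$-ball lies in that piece. The nonempty sets so obtained form one family. They are at pairwise distance greater than $r$.

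If an $r$-ball lies in $Y$, then $d_Y(\text{root},\cdot)$ takes at most $2r+1$ consecutive values on it. So at most one of the three offsets splits the ball. Given two points, we can therefore choose in every round an offset that splits neither of their $r$-balls. The corresponding family covers both points.

It remains to show that each final piece has diameter at most $6t^2\Delta=Q^{2i+1}$. Let $X=Y_0\supseteq\dots\supseteq Y_t$ be successive pieces, and suppose $Y_t$ has larger diameter. Being connected, $Y_t$ contains points $x_1,\dots,x_t$ at pairwise distance at least $6t\Delta$.

For $1\le j\le t$, let $\lambda_j$ be distance in $Y_{j-1}$ from its root, shifted by a constant so that $Y_j$ is a component of $\{0\le\lambda_j<\Delta\}$. Put
$$R_j=\{x\in Y_{j-1}:\lambda_j(x)\le-2\Delta\}.$$
The root lies in $R_j$, since otherwise $d(x_1,x_2)<6\Delta$. So $R_j$ is nonempty and connected. The sets $R_j\subseteq Y_{j-1}\setminus Y_j$ are pairwise disjoint.

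For each $x_a$ we build paths $P_t,\dots,P_1$, with $P_j$ starting in $Y_j$. The path $P_j$ follows a shortest path of $Y_{j-1}$ towards its root and stops just before entering $R_j$. We start $P_t$ at $x_a$. For $j<t$, we start $P_j$ at the point of $P_{j+1}$ where $\lambda_{j+1}=-\Delta$.

The union $W_a$ of these paths is connected and has a neighbour in every $R_j$. Each path has length less than $3\Delta$, so all of $W_a$ is at distance less than $3t\Delta$ from $x_a$. Thus the sets $W_a$ are pairwise disjoint.

Finally, each $P_j$ avoids all of $R_1,\dots,R_t$. It avoids $R_j$ by definition, and it avoids $R_1,\dots,R_{j-1}$ because it lies in $Y_{j-1}$. For $j<t$, its part in $Y_j$ is an initial segment of length less than $\Delta$, on which $-2\Delta<\lambda_{j+1}<0$. So it avoids $R_{j+1}$. It also avoids $Y_{j+1}$, which contains $R_{j+2},\dots,R_t$.

Hence the sets $W_a$ and $R_j$ form a $K_{t,t}$ minor. This contains a $K_t$ minor, a contradiction. ∎

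## 4. Raising plateaus

Fix an integer $I$ so large that $I\ge\operatorname{lev}(v)+2$ for all $v\in V$, and $\sum_{v\in V}Q^{7\operatorname{lev}(v)}\le Q^{7I}$.

A *plateau function* $f:X\to\mathbb R$ is built as follows. Start with $f_I=0$. In *step $i$*, for $i=I-1,\dots,0$, choose an $i$-family $\mathcal A$. For each $A\in\mathcal A$ choose a *height* $y_A$ with
$$Q^i\le y_A-\max_Af_{i+1}\le3Q^i.\tag{3}$$
Then put
$$f_i(x)=\max\Big\{f_{i+1}(x),\ \max_{A\in\mathcal A}\big(y_A-Q^{-i}d(x,A)\big)\Big\}.$$
At the end let $f=f_0$.

**Lemma 5.** *Whatever choices are made, the following hold.*

*(a) The function $f_i$ is $Q^{-i}$-Lipschitz. Hence $f_{i+1}$ varies by at most $Q^i$ on each member of any $i$-family.*

*(b) In step $i$, we have $f_i=y_A$ on each $A\in\mathcal A$. Also $f_i=f_{i+1}$ at every point at distance at least $5Q^{2i}$ from all members of $\mathcal A$.*

*(c) We have $0\le f_i-f_{i+1}\le4Q^i$. Hence $0\le f-f_i\le5Q^{i-1}$.*

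*(d) For each $v\in V$, the function $f$ varies by at most $s(v)-1$ on $B_v$.*

*Proof.* Part (a) follows by induction, since a maximum of $Q^{-i}$-Lipschitz functions is $Q^{-i}$-Lipschitz.

By (a) and (3), $y_A\le f_{i+1}+4Q^i$ on $A$. Comparing $x$ with a nearest point of $A$ gives
$$y_A-Q^{-i}d(x,A)\le f_{i+1}(x)+4Q^i-\tfrac45Q^{-i}d(x,A).$$
This proves (c). It also shows that $A$ has no effect at distance $5Q^{2i}$ or more, which proves (b).

For (d), let $i=\operatorname{lev}(v)$. The ball $B_v$ has diameter less than $2Q^{2i-2}$. Apply (a) and (c) to $f_{i-1}$. They show that $f$ varies on $B_v$ by at most $2Q^{i-1}+5Q^{i-2}\le s(v)-1$. ∎

## 5. The coordinates

From now on $\|\cdot\|$ is the maximum norm. Let $b$ be the least integer with $2^b>3CmQ^7$.

**Lemma 6 (distant pairs).** *There is a map $F:X\to\mathbb R^{mb}$, whose coordinates are plateau functions, such that for every $u\in V$ of level $i$ and every point $x$,*
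$$\|F(u)-F(x)\|\le6Q^{i-1}\quad\Longrightarrow\quad d(u,x)\le Q^{2i+1}.$$

*Proof.* Define the *$i$-mass* of a set $W$ of points by
$$\mu_i(W)=\sum_{v\in W\cap V,\ \operatorname{lev}(v)\le i}Q^{7\operatorname{lev}(v)}.$$
By (2), every member $A$ of an $i$-family satisfies
$$\mu_i(A)\le\sum_{j=2}^iCQ^{6(i-j)}Q^{7j}\le2CQ^{7i}.\tag{4}$$

We build all $mb$ coordinates together, in $m$ blocks of $b$. Write $F_i$ for the map after step $i$. Call a set $W$ *$i$-tight* if $\|F_i(x)-F_i(x')\|<Q^i$ for all $x,x'\in W$. We maintain the invariant
$$\mu_i(W)\le3CmQ^{7i}\quad\text{for every $i$-tight set }W.\tag{5}$$
It holds for $i=I$ by the choice of $I$.

*Step $i$.* Take the families $\mathcal A_1,\dots,\mathcal A_m$ of Lemma 4. Every coordinate in block $c$ uses $\mathcal A_c$. We must choose a vector of $b$ heights for each $A\in\mathcal A_c$. We use only multiples of $Q^i$ as heights, so (3) allows at least $2^b$ vectors.

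Call $A,A'\in\mathcal A_c$ *close* if $\|F_{i+1}(x)-F_{i+1}(x')\|\le5Q^i$ for some $x\in A$ and $x'\in A'$. By Lemma 5(a), on the union of all sets close to $A$, the map $F_{i+1}$ varies by at most $(1+5+1+5+1)Q^i<Q^{i+1}$. So this union is $(i+1)$-tight. Since $\mu_i\le\mu_{i+1}$, its $i$-mass is at most $3CmQ^{7i+7}<2^bQ^{7i}$.

Go through $\mathcal A_c$ in order of non-increasing $i$-mass. Give each $A$ a vector such that the earlier sets that are close to $A$ and have that same vector have total $i$-mass less than $Q^{7i}$. Such a vector exists by the pigeonhole principle. This defines $F_i$.

*The invariant.* Let $W$ be $i$-tight, and consider the members of $\mathcal A_c$ that meet $W$. By Lemma 5(b), their vectors differ by less than $Q^i$, and so are equal. By Lemma 5(c), these members are pairwise close. The rule applied to the last of them therefore gives:

> $(*)$ The members of $\mathcal A_c$ that meet $W$, other than the last, have total $i$-mass less than $Q^{7i}$.

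The last has $i$-mass at most $2CQ^{7i}$ by (4). Every point is covered by some $\mathcal A_c$, so summing over $c$ proves (5).

*Conclusion.* Let $u$ have level $i$, and suppose $\|F(u)-F(x)\|\le6Q^{i-1}$. By Lemma 5(c), $\|F_i(u)-F_i(x)\|\le11Q^{i-1}<Q^i$. So $W=\{u,x\}$ is $i$-tight.

Some family $\mathcal A_c$ of step $i$ covers both $u$ and $x$. The member containing $u$ has $i$-mass at least $Q^{7i}$. If $x$ lay in a different member, then the earlier of the two, being at least as heavy, would violate $(*)$. So $u$ and $x$ lie in the same member, and $d(u,x)\le Q^{2i+1}$. ∎

For $u\in V$, let $A_u\supseteq B_u$ be the closed ball of radius $2Q^{2\operatorname{lev}(u)+1}$ around $u$.

**Lemma 7 (nearby pairs).** *The set $V$ can be split into $C$ possibly empty classes so that, for each class $U$, there are closed intervals $J_U(v)$ of length $s(v)$, one for each $v\in V$, with these properties.*

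*(i) If $uv\in E$, then $J_U(u)$ meets $J_U(v)$.*

*(ii) Suppose $u\in U$, $v\in V\setminus\{u\}$ and $B_v\subseteq A_u$. Then $J_U(u)$ and $J_U(v)$ have disjoint interiors, and they meet only if $uv\in E$.*

*Proof.* Order $V$ by non-increasing level. Colour greedily so that each $v$ differs in colour from every earlier $u$ with $d(v,B_u)\le Q^{2\operatorname{lev}(v)+3}$. By (2) with $z=v$ and $i=j=\operatorname{lev}(v)$, which counts $v$ itself, $C$ colours suffice.

Fix a colour class $U$. Suppose $u,v\in U$, where $u$ precedes $v$, and let $j=\operatorname{lev}(v)$. Since $Q^{2j+3}-4Q^{2j+1}\ge5Q^{2j+2}$, we have
$$d(A_v,B_u)\ge5Q^{2j+2},\qquad\text{and also }\ d(A_v,A_u)\ge5Q^{2j+2}\ \text{ if }\operatorname{lev}(u)=j.\tag{6}$$
So $\{A_v:v\in U,\ \operatorname{lev}(v)=j\}$ is a $(j+1)$-family. Build a plateau function $h$ by using this family in step $j+1$, with heights
$$y_v=\max_{A_v}h_{j+2}+Q^{j+1}.$$
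Use the empty family in all remaining steps. Let $u\in U$ have level $i$. We note two facts.

1. *We have $h\ge y_u$ on $A_u$, and $h=y_u$ on $B_u$.* Indeed, $h_{i+1}=y_u$ on $A_u$, and later steps never lower a value. By (6) and Lemma 5(b), they change nothing on $B_u$.

2. *If $v\in U\setminus\{u\}$ and $B_v$ meets $A_u$, then $y_v>y_u+s(v)$.* Indeed, by (6), $v$ neither precedes $u$ nor has the same level. So $j=\operatorname{lev}(v)<i$. Then $h_{j+2}\ge h_{i+1}=y_u$ on $A_u$, and hence $y_v\ge y_u+Q^{j+1}$.

Let $g=h$ on $\bigcup_{u\in U}B_u$, and $g=h+1$ elsewhere. By the two facts, for every $u\in U$,
$$g=y_u\ \text{ on }B_u,\qquad g>y_u\ \text{ on }A_u\setminus B_u.\tag{7}$$
Define
$$
J_U(v)=\begin{cases}[\,y_v-s(v),\ y_v\,]&\text{if }v\in U,\\[2pt]
[\,\min_{B_v}g,\ \min_{B_v}g+s(v)\,]&\text{if }v\notin U.\end{cases}
$$
By (7) and Lemma 5(d), $J_U(v)\supseteq g(B_v)$ in both cases. So (1) gives (i).

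For (ii), if $v\in U$, then $J_U(v)$ lies strictly above $J_U(u)$ by the second fact. If $v\notin U$, then by (7) the left end of $J_U(v)$ is at least $y_u$, which is the right end of $J_U(u)$. Equality requires $B_v$ to meet $B_u$, that is, $uv\in E$. ∎

**Proof of Theorem 1.** Assign to $v\in V$ the product of the following intervals:

- $[\min_{B_v}f,\ \min_{B_v}f+s(v)]$ for each of the $mb$ coordinates $f$ of $F$;
- $J_U(v)$ for each of the $C$ classes $U$.

This is a cube of side $s(v)$ in dimension $d_t=mb+C$, which depends only on $t$.

By Lemma 5(d), each interval of the first kind contains $f(B_v)$. So if $uv\in E$, the cubes of $u$ and $v$ meet, by (1) and Lemma 7(i).

Conversely, suppose the cubes of distinct vertices $u,v$ meet, where $\operatorname{lev}(v)\le\operatorname{lev}(u)=i$. Then $\|F(u)-F(v)\|\le s(u)+s(v)\le6Q^{i-1}$. Lemma 6 gives $d(u,v)\le Q^{2i+1}$. Since $\ell(v)<Q^{2i-2}$, it follows that $B_v\subseteq A_u$. Apply Lemma 7(ii) to the class of $u$. It shows that $uv\in E$ and that the two cubes have disjoint interiors. ∎

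## 6. Polynomial dimension

**Theorem 2.** *In Theorem 1 one can take $d_t=O(t^{28})$.*

We quote two results. Neither uses the structure theorem.

- **Kostochka [12] and Thomason [18].** Every $K_s$-minor-free graph has average degree $O(s\sqrt{\log s})$.
- **Filtser [7, Theorem 1].** There are $\beta=O(t)$ and $\tau=O(t^2)$ with the following property. For every $\rho>0$, every $K_t$-minor-free graph has $\tau$ vertex partitions into parts of diameter at most $\beta\rho$, such that every $\rho$-ball lies in a part of one of them.

*Proof.* By the first result we may take $D=O(t^2\sqrt{\log t})$. Outside the proof of Lemma 4, we used only that $Q$ is an integer with $Q\ge14$ and that Lemma 4 holds for $Q$ and $m$. We show that it holds for $Q=\max\{14,\lceil10\beta\rceil\}$ and $m=\tau+\tau^2$.

Let $r=5Q^{2i}$, and take Filtser's partitions of $X$ for $\rho=2r$. Their parts have diameter at most $Q^{2i+1}$. For a partition $\mathcal P$, let $S_a(\mathcal P)$ be the set of points whose $a$-ball lies in a single part. Form the following families, omitting empty sets:

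- for each $\mathcal P$, the sets $A\cap S_r(\mathcal P)$ with $A\in\mathcal P$;
- for each ordered pair $(\mathcal P,\mathcal P')$, the sets $A\cap S_{2r}(\mathcal P)$ with $A\in\mathcal P$, together with the sets $(A'\cap S_r(\mathcal P'))\setminus S_r(\mathcal P)$ with $A'\in\mathcal P'$.

Every point within distance $r$ of $S_{2r}(\mathcal P)$ lies in $S_r(\mathcal P)$. So in each family the sets are more than $r$ apart, and each family is an $i$-family.

Given points $x,x'$, choose $\mathcal P,\mathcal P'$ with $x\in S_{2r}(\mathcal P)$ and $x'\in S_{2r}(\mathcal P')$. If $x'\in S_r(\mathcal P)$, the family of $\mathcal P$ covers both points. Otherwise the family of $(\mathcal P,\mathcal P')$ does.

Now $C=O(D^3Q^{21})=O(t^{27}\log^{3/2}t)$ and $mb=O(t^4\log t)$. ∎

The exponent has not been optimised. At least linear growth is necessary, since $K_{2a}$ minus a perfect matching needs dimension $a$ (see [5]) and is $K_t$-minor-free when $2a<t$.
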